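# Fixed-parameter tractability of constrained separation in directed graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a digraph $G$, vertices $s$ and $t$, and an integer $k$, we look for a set $S$ of at most $k$ vertices that meets every directed $s$–$t$ path and induces a digraph from a prescribed hereditary class. For example, $S$ may be required to be stable or acyclic. In undirected graphs such problems are solved by the treewidth reduction theorem of Marx, O'Sullivan and Razgon, who asked whether their results extend to digraphs. We prove that the directed problem is fixed-parameter tractable in $k$ for every decidable hereditary class, even with vertex weights. Treewidth cannot be reduced in digraphs, already for $k=3$, but we give a reduction to bounded queue number that takes its place. By contrast, the directed problem becomes W[1]-hard if the separator has to be connected, or if a stable set has to separate $s$ and $t$ in both directions. The same method shows that weighted Directed Multicut is fixed-parameter tractable parameterized by $k$ and the independence number of the digraph.

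## 1 Introduction

A smallest set of vertices separating $s$ from $t$ can be found by a flow computation, in graphs and digraphs alike. Flows no longer suffice once the separator has to satisfy a side condition, such as being a stable set. For undirected graphs, Marx, O'Sullivan and Razgon [11] gave a general solution. Their *treewidth reduction theorem* replaces the input by a graph of treewidth bounded in terms of $k$, preserving the minimal separators of size at most $k$ and the subgraphs they induce. It follows that a separator inducing a graph from any decidable hereditary class can be found in time $f(k)\cdot n^{O(1)}$, that is, the problem is *fixed-parameter tractable* (FPT).

They asked whether these results can be extended, at least in part, to directed graphs. Galby, Sharma and van der Steenhoven [4] recently recorded the question as still open. Our main result is the directed form of the algorithmic theorem. A class of digraphs is *hereditary* if it is closed under isomorphism and under taking induced subdigraphs.

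**Theorem 1.1.** *Let $\mathcal G$ be a hereditary class of digraphs. Given a digraph $G$ with nonnegative vertex weights, vertices $s,t$ and an integer $k$, we can find a minimum-weight $s$–$t$ separator $S$ subject to $|S|\le k$ and $G[S]\in\mathcal G$, or report that there is none. The algorithm is deterministic, runs in time $2^{O(k^4\log k)}\cdot n^{O(1)}$, and makes $2^{O(k^2)}$ membership queries to $\mathcal G$ on digraphs with at most $k$ vertices.*

In particular, finding a stable separator or an acyclic separator in an arbitrary digraph is FPT. So is the directed version of Edge-Induced Vertex Cut, another application of [11], where the separator has to be covered by $k$ arcs. Indeed, a minimal separator $S$ can be covered by $k$ arcs exactly when $|S|$ minus the matching number of $G[S]$ is at most $k$. This condition is hereditary and implies $|S|\le 2k$.

The proof cannot go through bounded treewidth. In a digraph, the arcs that lie inside minimal separators of size three can already form an arbitrarily large grid minor (Proposition 6.1). What remains true is a reduction to bounded *queue number*, a parameter recalled in Section 6.

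**Theorem 1.2.** *Given $G,s,t,k$, we can compute in time $2^{O(k^4\log k)}\cdot n^{O(1)}$ a list of $2^{O(k^4\log k)}(\log n)^{O(k^3)}$ pairs $(D,R)$ with the following properties. Here $D$ is a digraph with $\{s,t\}\subseteq V(D)\subseteq V(G)$, and $R\subseteq E(D)$.*

1. *The underlying graph of each $D$ has queue number at most $k^2+3$.*
2. *Every minimum $s$–$t$ separator $S$ of $D$ has size at most $k$ and is an $s$–$t$ separator of $G$. The arcs of $G[S]$ are exactly the arcs of $R$ with both ends in $S$.*
3. *Every minimal $s$–$t$ separator of $G$ of size at most $k$ is a minimum $s$–$t$ separator of some $D$ on the list.*

**Previous work.** Lokshtanov et al. [9] gave faster algorithms for stable separators in undirected graphs. Their independence covering lemma also applies to directed problems, provided that the underlying graph has bounded degeneracy. Galby et al. [4] proved a treewidth reduction theorem for edge cuts and applied it to Eulerian digraphs, where a small directed cut is also a small undirected cut. Theorem 1.1 makes no assumption on the digraph.

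Our main tool is the flow-augmentation theorem of Kim, Kratsch, Pilipczuk and Wahlström [7]. The earlier work closest in method is that of Hatzel et al. [5] on Directed Multicut with three terminal pairs. They use flow-augmentation to describe a cut by its positions on a few paths, subject to monotone binary constraints. We use the same description.

**Our techniques.** Flow-augmentation lets us assume that the separator picks one vertex from each of at most $k$ known sequences, which we call *tracks*. The choices that give separators are closed under coordinatewise minimum and maximum. The difficulty is that $G$ may have a dense and irregular set of arcs between two tracks, so prescribing $G[S]$ looks like an instance of Multicolored Clique.

The key observation is that every such arc also restricts where the separator can lie. Plot the feasible pairs of positions on two tracks in the plane. They form a region bounded by a staircase, and an arc of $G$ can join two vertices of the separator only at a point *on* this staircase. Now the interior of the region is closed under minimum and maximum, and so is every subset of the staircase. Hence a three-way guess for each ordered pair of tracks fixes $G[S]$ and keeps the lattice structure. What remains is a minimum cut problem.

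**Limits of the extension.** Two further applications of treewidth reduction in [11] are connected separators and constrained multicuts with a bounded number of terminal pairs. Neither survives in digraphs.

**Theorem 1.3.** *The following problems are W[1]-hard parameterized by $k$.*

1. *Find a stable set of at most $k$ vertices that is both an $s$–$t$ separator and a $t$–$s$ separator.*
2. *In an acyclic digraph, find an $s$–$t$ separator $S$ with $|S|\le k$ such that $G[S]$ is weakly connected.*

Without stability, the first problem is FPT [2]. Bipartization, also treated in [11], has a directed analogue that is W[1]-hard even without side conditions [10].

**Many terminal pairs.** Directed Multicut is W[1]-hard parameterized by the cutset size [12], even for four terminal pairs [15]. We show that in a digraph of bounded independence number, one system of tracks serves all cuts at once. This makes the problem tractable for any number of pairs.

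**Theorem 1.4.** *If the underlying graph of $G$ has independence number $\alpha$, then a minimum-weight directed multicut among those consisting of at most $k$ nonterminal vertices can be found in time $2^{O(\alpha^2k^5)}\cdot n^{O(1)}$.*

Multicut problems in tournaments were studied by Bang-Jensen and Yeo [1], and other cut problems in digraphs of bounded independence number by Lochet et al. [8]. The proof of Theorem 1.4 does not use flow-augmentation.

## 2 Framework: tracks, types, lattices

Digraphs have no loops, and paths are directed unless stated otherwise. We write $[m]=\{1,\dots,m\}$. An *$s$–$t$ separator* is a set $S\subseteq V(G)\setminus\{s,t\}$ such that $G-S$ has no $s$–$t$ path. It is *minimal* if no proper subset is an $s$–$t$ separator. Weights are rational, and $n$ denotes the size of the input. We study the following problem.

> **Constrained Separator**
> *Input:* A digraph $G$ with nonnegative vertex weights, distinct vertices $s,t$, an integer $k\ge1$, and a membership oracle for a nonempty hereditary class $\mathcal G$.
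> *Output:* A lightest $s$–$t$ separator $S$ with $|S|\le k$ and $G[S]\in\mathcal G$, or "NO" if there is none.

The algorithm has three steps. We place the separator on tracks (Section 3), fix the subgraph it induces (Section 4), and optimize over a lattice (Section 5). This section states what each step achieves and derives Theorem 1.1.

### 2.1 Tracks

**Definition 2.1.** A *track system* consists of $\lambda\ge1$ disjoint nonempty sequences $T_1,\dots,T_\lambda$ of vertices of $V(G)\setminus\{s,t\}$, called *tracks*, and a digraph on $C=\{s,t\}\cup T_1\cup\dots\cup T_\lambda$, whose arcs are called *links*. We require:

- (T1) For every $i$, the sequence $s,T_i,t$ is a path of links.
- (T2) If $u,v\in C$ are distinct and $G$ has a $u$–$v$ path with no internal vertex in $C$, then $uv$ is a link.

A *transversal* $S$ contains one vertex of each track. A vertex is *before* $S$ if it is $s$ or precedes the vertex of $S$ on its track. It is *after* $S$ if it is $t$ or follows the vertex of $S$ on its track. A link is *violated* if it goes from a vertex before $S$ to a vertex after $S$. The transversal is *closed* if no link is violated.

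**Proposition 2.2.** *Every closed transversal is an $s$–$t$ separator of $G$.*

*Proof.* Suppose that an $s$–$t$ path avoids the transversal $S$. By (T2), its vertices in $C$ form a path of links. Each of them is before or after $S$. The first is before and the last is after, so some link is violated. ∎

**Lemma 2.3 (track reduction).** *In time $2^{O(k^4\log k)}\cdot n^{O(1)}$ we can construct $2^{O(k^4\log k)}(\log n)^{O(k^3)}$ track systems, each with at most $k$ tracks, such that every nonempty minimal $s$–$t$ separator of size at most $k$ is a closed transversal of one of them.*

### 2.2 Types

Let $n_i$ be the length of $T_i$. We identify a transversal with its vector of positions $x\in[n_1]\times\dots\times[n_\lambda]$. A set of integer vectors is a *sublattice* if it is closed under coordinatewise minimum and maximum. Every subset of $\mathbb Z$ is a sublattice.

**Lemma 2.4 (three types).** *Given a track system, we can compute in polynomial time sets $U_i\subseteq[n_i]$ and, for each ordered pair $i\ne j$, three disjoint sublattices $R^0_{ij},R^1_{ij},R^2_{ij}\subseteq[n_i]\times[n_j]$ such that:*

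1. *A transversal $x$ is closed if and only if $x_i\in U_i$ for all $i$ and $(x_i,x_j)\in R^0_{ij}\cup R^1_{ij}\cup R^2_{ij}$ for all $i\neq j$.*
2. *If $x$ is closed, then $G$ has an arc from its vertex on $T_i$ to its vertex on $T_j$ if and only if $(x_i,x_j)\in R^1_{ij}$.*

A *type* is a function $\tau$ that assigns $0$, $1$ or $2$ to every ordered pair $i\ne j$. A closed transversal $x$ *has type* $\tau$ if $(x_i,x_j)\in R^{\tau(i,j)}_{ij}$ for all $i\neq j$. Let $H_\tau$ be the digraph on $[\lambda]$ whose arcs are the pairs with $\tau(i,j)=1$. By Lemma 2.4, every closed transversal has a type, and every closed transversal of type $\tau$ induces a copy of $H_\tau$.

### 2.3 Lattices

> **Lattice Assignment**
> *Input:* Variables ranging over explicitly given intervals of integers, a weight for each value of each variable, and a list of constraints. A constraint is a tuple of variables, possibly with repetitions, together with an explicitly listed sublattice of allowed value tuples.
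> *Output:* A satisfying assignment of minimum total weight, or "NO".

**Lemma 2.5.** *Lattice Assignment can be solved in polynomial time.*

*Proof (of Theorem 1.1).* If $G$ has no $s$–$t$ path, return the empty set. Otherwise apply Lemma 2.3. For every resulting track system, and every type $\tau$ with $H_\tau\in\mathcal G$, use Lemma 2.5 to find a lightest vector $x$ with
$$x_i\in U_i\quad\text{for all } i,\qquad (x_i,x_j)\in R^{\tau(i,j)}_{ij}\quad\text{for all } i\ne j.$$
Return the lightest transversal found, or "NO" if none is found.

Every transversal found is closed and has type $\tau$. By Proposition 2.2 it is a separator, and it induces $H_\tau\in\mathcal G$.

Conversely, suppose that a solution exists. Since $\mathcal G$ is hereditary and the weights are nonnegative, some optimal solution $S$ is a minimal separator. It is a closed transversal of one of the systems, and its type $\tau$ satisfies $H_\tau\cong G[S]\in\mathcal G$. That branch finds a solution no heavier than $S$.

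There are at most $3^{k^2}$ types per system. The digraphs $H_\tau$ are among the $2^{O(k^2)}$ labelled digraphs on at most $k$ vertices, and each of these needs to be queried only once. ∎

Heredity was used only to make $S$ minimal. For an arbitrary class $\mathcal G$, the same algorithm finds a feasible separator at least as light as every feasible minimal separator, whenever one of the latter exists.

## 3 Placing the separator on tracks

An *$s$–$t$ cut* is a set of arcs that meets every $s$–$t$ path. For a digraph $H$ and a set $A\subseteq V(H)\times V(H)$, let $H+A$ be obtained by adding the pairs of $A$ as arcs of infinite capacity. The arcs of $H$ have capacity one. We use the deterministic form of flow-augmentation.

**Theorem 3.1 (Kim, Kratsch, Pilipczuk and Wahlström [7]).** *Given a digraph $H$ of size $n$, vertices $s,t$ and an integer $k$, one can compute in time $2^{O(k^4\log k)}\cdot n^{O(1)}$ a family $\mathcal A$ of $2^{O(k^4\log k)}(\log n)^{O(k^3)}$ subsets of $V(H)\times V(H)$ with the following property. For every inclusionwise minimal $s$–$t$ cut $Z$ of $H$ with $|Z|\le k$, there is an $A\in\mathcal A$ such that $Z$ is a minimum $s$–$t$ cut of $H+A$.*

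*Proof (of Lemma 2.3).* Construct $H$ by splitting every $v\in V(G)\setminus\{s,t\}$ into $v^-$ and $v^+$, joined by an arc $e_v=v^-v^+$. Put $s^-=s^+=s$ and $t^-=t^+=t$, and replace each arc $uv$ of $G$ by $u^+v^-$. A set $S$ is a separator of $G$ exactly when $Z_S=\{e_v:v\in S\}$ is a cut of $H$. Thus minimal separators give minimal cuts.

Apply Theorem 3.1 to $H$. For each $A\in\mathcal A$, consider $H+A$ with capacity one on the arcs $e_v$ and infinite capacity on all other arcs. Discard $A$ unless the maximum flow value $\lambda$ lies between $1$ and $k$. Otherwise, take $s$–$t$ paths $P_1,\dots,P_\lambda$ such that every $e_v$ lies on at most one of them. Each path contains some $e_v$, because the flow value is finite.

Let $T_i$ list the vertices $v$ with $e_v\in P_i$, in their order along $P_i$. For distinct $u,v\in C$, declare $uv$ a link if $H+A$ has a $u^+$–$v^-$ walk that uses no arc $e_z$ with $z\in C$. The segments of $P_i$ show (T1). Lifting paths of $G$ to $H$ shows (T2).

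Let $S$ be a nonempty minimal separator with $|S|\le k$, and let $A$ be the set that Theorem 3.1 provides for $Z_S$. Raising capacities outside $Z_S$ keeps $Z_S$ a minimum cut, so $\lambda=|S|$. Every $P_i$ meets $Z_S$, and no arc of $Z_S$ lies on two of these paths. Hence every $P_i$ contains exactly one arc of $Z_S$, and $S$ is a transversal.

Suppose that a link $uv$ is violated. Follow the flow path of $u$ from $s$ to $u^+$, then the walk defining the link, and then the flow path of $v$ from $v^-$ to $t$. The first part is empty if $u=s$, and the last part is empty if $v=t$. This walk avoids $Z_S$, although $Z_S$ is a cut of $H+A$. Therefore $S$ is closed. ∎

## 4 Reduction to a fixed induced subgraph

Call a set $F\subseteq\mathbb Z^2$ *monotone* if $(a,b)\in F$, $a'\le a$ and $b'\ge b$ imply $(a',b')\in F$. Call it a *chain* if any two of its points are comparable in the coordinatewise order. Two points are incomparable exactly when they can be written as $(a,b)$ and $(a',b')$ with $a'<a$ and $b'>b$.

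**Proposition 4.1.** *Chains and monotone sets are sublattices, and so are their intersections with products of intervals.*

*Proof.* The minimum and maximum of two comparable points are the points themselves, which settles the case of chains. If $a'<a$ and $b'>b$, then the minimum and maximum of $(a,b)$ and $(a',b')$ are $(a',b)$ and $(a,b')$. A monotone set containing $(a,b)$ contains both. Finally, products of intervals are sublattices, and an intersection of sublattices is a sublattice. ∎

Fix a track system. On each track $T_i$, give $s$ the position $0$ and $t$ the position $n_i+1$. For $i,j\in[\lambda]$, possibly equal, define
$$F_{ij}=\{(a,b)\in\mathbb Z^2:\ \text{no link goes from a position}<a\text{ on }T_i\text{ to a position}>b\text{ on }T_j\}.$$
This set is monotone. By definition, a transversal $x$ is closed if and only if $(x_i,x_j)\in F_{ij}$ for all $i,j$. We divide $F_{ij}$ into its *interior* and its *boundary*:
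$$I_{ij}=\{(a,b):(a+1,b-1)\in F_{ij}\},\qquad B_{ij}=F_{ij}\setminus I_{ij}.$$
Monotonicity of $F_{ij}$ gives $I_{ij}\subseteq F_{ij}$.

**Lemma 4.2 (staircase).** *Let $i\ne j$.*

1. *The interior $I_{ij}$ is monotone.*
2. *The boundary $B_{ij}$ is a chain.*
3. *If $G$ has an arc from position $a\in[n_i]$ of $T_i$ to position $b\in[n_j]$ of $T_j$, then $(a,b)\notin I_{ij}$.*

*Proof.* (1) The interior is a translate of a monotone set.

(2) Suppose that $(a,b),(a',b')\in B_{ij}$ with $a'<a$ and $b'>b$. Then $a'+1\le a$ and $b'-1\ge b$. Since $(a,b)\in F_{ij}$, monotonicity gives $(a'+1,b'-1)\in F_{ij}$. This means $(a',b')\in I_{ij}$, a contradiction.

(3) By (T2), the arc is a link. It starts at a position smaller than $a+1$ and ends at a position larger than $b-1$. Hence $(a+1,b-1)\notin F_{ij}$. ∎

*Proof (of Lemma 2.4).* Let $U_i=\{a\in[n_i]:(a,a)\in F_{ii}\}$. For $i\ne j$, define three subsets of $[n_i]\times[n_j]$:

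- $R^0_{ij}$ consists of the points of $I_{ij}$;
- $R^1_{ij}$ consists of the points $(a,b)\in B_{ij}$ such that $G$ has an arc from position $a$ of $T_i$ to position $b$ of $T_j$;
- $R^2_{ij}$ consists of the remaining points of $B_{ij}$.

These sets partition $F_{ij}\cap([n_i]\times[n_j])$, which gives the first statement. The second statement follows from Lemma 4.2(3). The set $R^0_{ij}$ is a sublattice by Lemma 4.2(1) and Proposition 4.1. The sets $R^1_{ij}$ and $R^2_{ij}$ are subsets of a chain, so they are sublattices however the arcs of $G$ are distributed. ∎

## 5 Finding a lightest solution by reduction to minimum cut

Lemma 2.5 combines two classical facts. A sublattice of a product of chains is described by implications between pairs of coordinates (Topkis [18]). A linear function of Boolean variables can be minimized subject to implications by one minimum cut computation (Picard [14]). We include the reduction for completeness.

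*Proof (of Lemma 2.5).* Shift the domains so that they start at $1$. Consider a constraint $(y_1,\dots,y_r)\in R$. For each $p\in[r]$ and each value $a$ of $y_p$, put $R(p,a)=\{\rho\in R:\rho_p\ge a\}$. If this set is empty, impose $y_p<a$. Otherwise its coordinatewise minimum $m(p,a)$ belongs to $R$, and we impose
$$y_p\ge a\ \Longrightarrow\ y_q\ge m(p,a)_q\qquad\text{for every }q\in[r].$$

Every member of $R$ satisfies these conditions. Conversely, suppose that $y$ satisfies them. For every $p$, the vector $m(p,y_p)$ exists, is at most $y$, and has $p$-th coordinate at least $y_p$. So $y$ is the maximum of $r$ members of $R$, and therefore $y\in R$.

Introduce a Boolean variable $[y\ge a]$ for each variable $y$ and value $a$. Require $[y\ge1]$ to be true and $[y\ge a+1]$ to imply $[y\ge a]$. All the conditions are now implications or fixed values. If $w$ is the weight function of $y$, then
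$$w(y)=w(1)+\sum_{a\ge2}\bigl(w(a)-w(a-1)\bigr)[y\ge a],$$
so the objective is linear. This is the minimum closure problem solved in [14]. ∎

## 6 Width of the reduced digraphs

We first show that no digraph of bounded treewidth can retain the subgraphs induced by all small minimal separators.

**Proposition 6.1.** *For every $m\ge2$ there is an acyclic digraph with vertices $s,t$ such that the arcs with both ends in a common minimal $s$–$t$ separator of size three form a graph with an $m\times m$ grid minor.*

*Proof.* Let $N=m^2+2m$. Take three internally disjoint $s$–$t$ paths with internal vertices $p_1,\dots,p_N$, $q_1,\dots,q_N$ and $r_1,\dots,r_N$. Add the arcs
$$p_aq_a,\qquad p_{a+1}q_a,\qquad q_ar_a,\qquad p_ar_{a+m}$$
whenever the indices exist. If $b\ge a-1$, $c\ge b-1$ and $c\ge a+m-1$, then no arc goes from before $\{p_a,q_b,r_c\}$ to after it. This set is then a separator, and it is minimal because of the three disjoint paths.

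Let $m\le a<m^2+m$. The four arcs displayed above lie inside the separators with index triples $(a,a,N)$, $(a+1,a,N)$, $(1,a,a)$ and $(a,a,a+m)$, respectively. Contract $\{p_a,q_a,r_a\}$ to a vertex $a$. On these $m^2$ consecutive integers, we obtain a graph in which any two integers differing by $1$ or by $m$ are adjacent. It contains the $m\times m$ grid. ∎

Given a linear order on the vertices of a graph, two edges are *nested* if both ends of one lie strictly between the ends of the other. A *queue* is a set of edges no two of which are nested. The *queue number* is the least number of queues that cover all edges, minimized over all orders [6].

*Proof (of Theorem 1.2).* If $G$ has no $s$–$t$ path, output the digraph with vertices $s,t$ and no arcs. Otherwise, for each track system from Lemma 2.3, let $D$ have vertex set $C$ and the following links as arcs:

- (a) the links that leave $s$ or enter $t$;
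- (b) the links from each track vertex to the next vertex of its track;
- (c) for all $i,j$, the links from position $a\in[n_i]$ of $T_i$ to position $b\in[n_j]$ of $T_j$ such that $(a,b)\in F_{ij}$, where we also require $a<b$ if $i=j$.

Let $R=E(D)\cap E(G)$. Discard $D$ if it has no $s$–$t$ separator of size $\lambda$.

Order the vertices as $s,T_1,\dots,T_\lambda,t$. The arcs at $s$ form a queue, as do the arcs at $t$ and the arcs in (b). Fix $i$ and $j$. Two nested arcs in (c) would have positions $(a,b)$ and $(a',b')$ with $a'<a$ and $b'>b$, contradicting $(a,b)\in F_{ij}$. So $\lambda^2+3$ queues suffice.

We claim that a transversal violates a link only if it violates an arc of $D$. This is clear if some violated link belongs to (a). Otherwise, choose $i,j$ such that some link from $T_i$ to $T_j$ is violated, and take such a link $(a,b)$ with $a$ smallest. A link from a position $a'<a$ to a position $b'>b$ would be violated too, which is impossible by our choices. Hence $(a,b)\in F_{ij}$. If $i=j$, then $a<b$ because the link is violated. So the link belongs to (c), proving the claim.

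By (T1), the digraph $D$ contains $\lambda$ internally disjoint $s$–$t$ paths, so its separators of size $\lambda$ are transversals. A transversal separates $s$ from $t$ in $D$ exactly when it violates no arc of $D$: a violated arc extends along the tracks to an $s$–$t$ path, and any $s$–$t$ path avoiding the transversal contains a violated arc. Thus the minimum separators of a retained $D$ are exactly the closed transversals, and a system that has a closed transversal is retained.

Statement 3 now follows from Lemma 2.3, and the first part of statement 2 from Proposition 2.2. Finally, an arc of $G$ inside a closed transversal $x$ is a link with positions $(x_i,x_j)\in F_{ij}$. It therefore belongs to (c), and hence to $R$. ∎

## 7 Multicut in digraphs of bounded independence number

In this section the input includes a set of ordered *terminal pairs*. A *multicut* is a set $S$ of nonterminal vertices such that $G-S$ has no $s$–$t$ path for any terminal pair $(s,t)$. We assume $k\ge1$.

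### 7.1 Tracks from density

Let $\Gamma^+(u)$ consist of $u$ and all vertices $v$ for which $G$ has no $u$–$v$ separator of size at most $k$. In particular, it contains the out-neighbors of $u$. Let $\Gamma^-(v)=\{u:v\in\Gamma^+(u)\}$. These sets can be computed by flows, and they have the following property:

$(*)$ If $|S|\le k$, $u,v\notin S$ and $v\in\Gamma^+(u)$, then $G-S$ has a $u$–$v$ path.

**Lemma 7.1.** *In polynomial time, we can partition $V(G)$ into $O(\alpha^2k^2)$ sequences such that $\Gamma^+(v)\subseteq\Gamma^+(u)$ and $\Gamma^-(u)\subseteq\Gamma^-(v)$ whenever $u$ precedes $v$ in a sequence.*

*Proof.* By Turán's theorem, any $m$ vertices span at least $m(m/\alpha-1)/2$ arcs.

Fix $u$, and call an out-neighbor $v$ of $u$ *bad* if $\Gamma^+(v)\not\subseteq\Gamma^+(u)$. We show that there are at most $g=\alpha k(2k+1)$ bad vertices. For each bad $v$, choose a *witness* in $\Gamma^+(v)\setminus\Gamma^+(u)$. Let $Y$ be the set of witnesses. For $y\in Y$, let $S_y$ be a $u$–$y$ separator of size at most $k$. By $(*)$, every bad vertex with witness $y$ lies in $S_y$. So there are at most $k|Y|$ bad vertices.

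For each $y\in Y$, fix a bad vertex $v_y$ with witness $y$. The sets $\{v_y,y\}$ are pairwise disjoint, since the $v_y$ are distinct and lie in $\Gamma^+(u)$, while $Y$ is disjoint from $\Gamma^+(u)$. Suppose that some $y$ has $k+1$ in-neighbors in $Y$. Then $S_y$ avoids $\{v_{y'},y'\}$ for one such in-neighbor $y'$. By $(*)$, we can walk in $G-S_y$ from $u$ through $v_{y'}$ and $y'$ to $y$, a contradiction. Hence $Y$ spans at most $k|Y|$ arcs, and Turán's bound gives $|Y|\le\alpha(2k+1)$. This proves the bound $g$.

By symmetry, every $v$ has at most $g$ in-neighbors $u$ with $\Gamma^-(u)\not\subseteq\Gamma^-(v)$.

The two inclusions in the statement define a quasi-order. In an antichain of size $m$, every arc fails one of them, so the antichain spans at most $2gm$ arcs. Therefore $m\le\alpha(4g+1)$. Dilworth's theorem [3] gives a partition into this many chains, and it can be found by bipartite matching. ∎

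### 7.2 Compression

We use iterative compression [16], as in the undirected multicut algorithm of Marx and Razgon [12].

**Lemma 7.2.** *Suppose that we are also given a set $W$ of at most $k+1$ vertices, possibly including terminals, that meets every $s$–$t$ path for every terminal pair $(s,t)$. Then we can find a lightest multicut of size at most $k$, or report that there is none, in time $2^{O(\alpha^2k^5)}\cdot n^{O(1)}$.*

*Proof.* Let $S$ denote an optimal solution. Guess $S\cap W$, delete it from $G$ and $W$, and lower the budget accordingly. We now look for $S$ disjoint from $W$. Such a set of nonterminals is a multicut if and only if there are no $w\in W$ and terminal pair $(s,t)$ such that $G-S$ has both an $s$–$w$ path and a $w$–$t$ path.

Apply Lemma 7.1 with the original value of $k$. There is a family of $2^{O(k)}\log n$ colorings of $V(G)$ with $k$ colors, constructible in time $2^{O(k)}n^{O(1)}$, such that every set of at most $k$ vertices receives distinct colors in one of them [13]. Guess a coloring that is injective on $S$, and split each sequence by color. This gives sequences $K_1,\dots,K_q$ with $q=O(\alpha^2k^3)$, each containing at most one vertex of $S$. Guess the set $J$ of indices of the sequences that meet $S$, with $|J|$ at most the budget. We identify vertices with their positions in the sequences.

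**Variables.** For $j\in J$, the variable $z_j$ is a position in $K_j$. It is restricted to nonterminals outside $W$ and carries the weight of the corresponding vertex. For $w\in W$ and $i\in[q]$, there are two variables of weight zero:
$$\theta^w_i\in\{1,\dots,|K_i|+1\},\qquad \phi^w_i\in\{0,\dots,|K_i|\}.$$
Let $\mathrm{Out}_w$ consist of the positions $\ge\theta^w_i$ in every $K_i$. Let $\mathrm{In}_w$ consist of the positions $\le\phi^w_i$ in every $K_i$.

**Constraints.** For every $w\in W$ we require the following.

- Group 1: $w\in\mathrm{Out}_w$ and $w\in\mathrm{In}_w$.
- Group 2: For all $i,j$, consider the vertices of $K_j\setminus\mathrm{Out}_w$ that have an in-neighbor in $K_i\cap\mathrm{Out}_w$. We require either that there are none, or that $z_j$ is the unique such vertex. We guess which of the two holds, the second being allowed only if $j\in J$.
- Group 3: The same, for the vertices of $K_j\setminus\mathrm{In}_w$ that have an out-neighbor in $K_i\cap\mathrm{In}_w$.
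- Group 4: For every terminal pair $(s,t)$, we do not have both $s\in\mathrm{In}_w$ and $t\in\mathrm{Out}_w$.

The total number of guesses is $2^{O(k^2q)}\log n=2^{O(\alpha^2k^5)}\log n$.

**The constraints are sublattices.** Group 1 is unary. A constraint of Group 4 has the form "$\phi<a$ or $\theta>b$", which is monotone.

For Group 2, let $\mu(b)$ be the largest position in $K_i$ of an in-neighbor of $b\in K_j$, or $0$ if there is none. Writing $\theta=\theta^w_i$ and $\eta=\theta^w_j$, the set in question is
$$Q(\theta,\eta)=\{b\in K_j:\ b<\eta,\ \mu(b)\ge\theta\}.$$
It grows as $\theta$ decreases or $\eta$ increases. So the condition $Q=\emptyset$ is monotone as a set of pairs $(\eta,\theta)$. For the other option, suppose that $Q(\theta,\eta)=\{z\}$ and $Q(\theta',\eta')=\{z'\}$, where $z\le z'$.

If $z<z'$, then $z<\eta'$ and $z\notin Q(\theta',\eta')$, so $\theta\le\mu(z)<\theta'$. Next, $\mu(z')\ge\theta'>\theta$ and $z'\notin Q(\theta,\eta)$, so $\eta\le z'<\eta'$. Thus the triples $(\theta,\eta,z)$ and $(\theta',\eta',z')$ are comparable.

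If $z=z'$ and the triples are incomparable, we may assume $\theta<\theta'$ and $\eta>\eta'$. Both $Q(\theta,\eta')$ and $Q(\theta',\eta)$ contain $Q(\theta',\eta')$ and are contained in $Q(\theta,\eta)$. Hence both equal $\{z\}$.

In either case the minimum and maximum of the two triples satisfy the constraint. Group 3 is obtained from Group 2 by reversing all arcs and all orders, which preserves sublattices. We can therefore solve every branch by Lemma 2.5.

**Correctness.** Given a satisfying assignment, let $S'=\{z_j:j\in J\}$. By Groups 1 and 2 and induction along a path, every vertex reachable from $w$ in $G-S'$ lies in $\mathrm{Out}_w$. Similarly, every vertex that reaches $w$ lies in $\mathrm{In}_w$. Group 4 then shows that $S'$ is a multicut.

Conversely, let the $z_j$ be the vertices of $S$. Let $\theta^w_i$ be the first position of $K_i$ reachable from $w$ in $G-S$, or $|K_i|+1$ if there is none. Define $\phi^w_i$ symmetrically, as the last position that reaches $w$, or $0$. Group 1 holds.

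Let $v\in K_i\cap\mathrm{Out}_w$, and let $u$ be the vertex at position $\theta^w_i$. Then $\Gamma^+(v)\subseteq\Gamma^+(u)$. By $(*)$, each of $v$ and its out-neighbors either belongs to $S$ or is reachable from $w$ in $G-S$. An out-neighbor in $K_j\setminus\mathrm{Out}_w$ is not reachable, so it is $z_j$. This gives Group 2 for the right guesses, and Group 3 is symmetric. Terminals are not in $S$, so every terminal in $\mathrm{Out}_w$ is reachable from $w$, and every terminal in $\mathrm{In}_w$ reaches $w$. Hence Group 4 holds as well, and the lightest solution over all branches is optimal. ∎

*Proof (of Theorem 1.4).* Let $v_1,v_2,\dots$ be the vertices of $G$. Let $G_i$ be induced by the first $i$ of them, with the terminal pairs that it contains. Terminals of $G$ remain undeletable in $G_i$, and the independence number of $G_i$ is at most $\alpha$.

Start with the empty multicut of $G_0$. Given a multicut $S_{i-1}$ of $G_{i-1}$ of size at most $k$, apply Lemma 7.2 to $G_i$ with $W=S_{i-1}\cup\{v_i\}$. If $G_i$ has no multicut of size at most $k$, then neither does $G$. Otherwise we continue, and the last call returns the answer. ∎

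## 8 Hardness of two-way and connected separation

Both reductions are from Multicolored Clique, which is W[1]-hard parameterized by the number $h$ of colors (see [17]). We are given a graph with vertex classes $V_1,\dots,V_h$ and seek a clique with one vertex from each class. Let $E_{ij}$ be the set of edges between $V_i$ and $V_j$. We may assume that $h\ge3$, that every $E_{ij}$ is nonempty, and that all classes have the same size $N$.

*Proof (of Theorem 1.3(1)).* For each $i$, create an $s$–$t$ path $P_i$ whose internal vertices are the elements of $V_i$. For each $i<j$, create a $t$–$s$ path $Q_{ij}$ whose internal vertices are the elements of $E_{ij}$. Add an arc from $v\in V_i\cup V_j$ to $e\in E_{ij}$ whenever $v$ is not an end of $e$. Set $k=h+\binom h2$.

From an internal vertex of $Q_{ij}$, one can only continue along $Q_{ij}$ towards $s$. So the $P_i$ are the only $s$–$t$ paths and the $Q_{ij}$ are the only $t$–$s$ paths. A set of at most $k$ vertices therefore separates in both directions exactly when it picks one internal vertex from each of these $k$ paths. It is stable exactly when, for all $i<j$, the edge picked from $E_{ij}$ joins the vertices picked from $V_i$ and $V_j$. Such sets correspond to multicolored cliques. ∎

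*Proof (of Theorem 1.3(2)).* Set $k=h(h-1)+\binom h2+1$. A *long arc* from $u$ to $v$ consists of $k+1$ internally disjoint $u$–$v$ paths, each with $k$ new internal vertices. A set of at most $k$ vertices misses the interior of one of these paths, and cannot contain any of them entirely.

Identify each $V_i$ with $[N]$, and construct an acyclic digraph as follows.

- For each ordered pair $i\ne j$, create a row $P_{ij}=\{p^1_{ij},\dots,p^N_{ij}\}$. Join consecutive vertices of the sequence $s,p^1_{ij},\dots,p^N_{ij},t$ by long arcs.
- For distinct $i,j,j'$ and $2\le a\le N$, add a long arc from $p^{a-1}_{ij}$ to $p^a_{ij'}$.
- For $i<j$ and each edge between $a\in V_i$ and $b\in V_j$, create a sink $e^{ab}_{ij}$ with ordinary arcs from $p^a_{ij}$ and $p^b_{ji}$.
- Create a sink $r$ with ordinary arcs from all vertices of the rows $P_{ij}$ with $i<j$.

Suppose that $a_1,\dots,a_h$ is a multicolored clique. Let $S$ consist of $r$, all vertices $p^{a_i}_{ij}$, and all vertices $e^{a_ia_j}_{ij}$. It has $k$ vertices and induces a weakly connected digraph. A long arc between row vertices keeps the first subscript and raises the superscript by one. So a path from $s$ in $G-S$ visits only row vertices $p^a_{ij}$ with $a<a_i$, and it cannot reach $t$.

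Conversely, let $S$ be a weakly connected separator with $|S|\le k$. It meets every row, as otherwise the long arcs along that row would give an $s$–$t$ path. An undirected path in $G[S]$ between two row vertices cannot traverse a long arc, so it uses only ordinary arcs. Hence $r\in S$, since only $r$ connects rows belonging to different unordered pairs. Also, for each $i<j$, the set $S$ contains some $e^{ab}_{ij}$, since the row $P_{ji}$ has no other neighbors along ordinary arcs.

This accounts for $k$ vertices. So $S$ consists of $r$, exactly one vertex $p^{x_{ij}}_{ij}$ of every row, and exactly one edge vertex for every $i<j$. That edge vertex must be adjacent to the chosen vertices of both $P_{ij}$ and $P_{ji}$, because otherwise the latter is not connected to $r$. Thus $x_{ij}\in V_i$ and $x_{ji}\in V_j$ are adjacent.

Finally, suppose that $a=x_{ij}>x_{ij'}$. We can walk from $s$ along $P_{ij}$ to $p^{a-1}_{ij}$, cross to $p^a_{ij'}$, and continue to $t$, avoiding $S$. This is impossible, so $x_{ij}$ depends only on $i$. These values form a multicolored clique. ∎
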